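\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}

\title{\sc Private Payoffs Restore Efficiency\\ in Bandit Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper studies two-armed bandit games in which actions are observed, payoffs are private, and players can send unverifiable public messages. If no single observation is conclusive and actions are frequent enough, the optimal symmetric experimentation policy is exactly the outcome of a sequential equilibrium. The result covers good news, bad news and diffusive learning, arbitrary priors on an interval of states, and any number of players. The bound on the period length depends on neither the prior nor the number of players. In particular, efficiency obtains for the inconclusive Poisson bandits in which, as H\"orner, Klein and Rady (2022) show, experimentation with public payoffs stops too early. Continuation payoffs remain close to the first-best after every history.

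\medskip\noindent
{\em JEL} {\sc Classification Numbers:} C73, D83.
\end{abstract}

\section{Introduction}

This paper asks whether selfish players who learn from one another can experiment efficiently when each of them sees only his own payoffs. The answer is that they can, in a broad class of two-armed bandit problems, provided that they can talk and that news is never conclusive. Privacy removes an inefficiency that can afflict every equilibrium when payoffs are public.

Free-riding has been the central theme of strategic experimentation since Bolton and Harris (1999) and Keller, Rady and Cripps (2005). H\"orner, Klein and Rady (2022, henceforth HKR) determine how much of it survives once the restriction to Markov strategies is lifted. They assume two states and public payoffs. As the period length vanishes, the best equilibrium becomes efficient if learning has a Brownian component or if Poisson news is weak. If Poisson news is strong, every equilibrium stops too early. With private payoffs, the main efficiency result is due to Heidhues, Rady and Strack (2015). It uses cheap talk, and it requires two states, conclusive good news and a sufficiently optimistic prior.

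I keep observable actions and cheap talk, and consider inconclusive news. The mean payoff of the risky arm can have any prior on a compact interval, and learning can be driven by good news, bad news, a random walk, or all three. Theorem \ref{thm} states that for short periods there is a sequential equilibrium in which the players report their observations truthfully and follow the optimal symmetric policy exactly. That policy is within $O(\Delta)$ of the unconstrained first-best, where $\Delta$ is the period length.

The intuition starts from the last round of experiments that a planner would order. The net value of this round is close to zero. With public payoffs, a player can sit it out and still see the results. If a success would lead him to experiment on his own, nothing can deprive him of this gain. With private payoffs, the others can keep their results to themselves until he has made up the experiment that he skipped. Shirking then merely delays everything.

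Two obstacles stand in the way of this simple idea. First, actions reveal information. A player who has just received good news must be willing to play safe while he waits, or else the shirker learns the news by watching him. I show that he is willing, as long as he is not extremely optimistic. The rule is that talks resume only after he has sat out one period. Pulling the risky arm postpones that idle period, which is a gain of order $\Delta^2$. It also postpones the exchange of information, which is a loss of order $\Delta$.

Second, extremely optimistic players cannot be made to wait, and reports are unverifiable. A player could therefore invent good news until the others are too optimistic to wait, and then free-ride. In equilibrium, a refusal to experiment at a very optimistic reported belief is read as evidence of exaggeration. The others discount the shirker's report just enough that they are willing to wait and that he is expected to make up. If no such reading is possible, the truth is so favorable that he has no reason to shirk.

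The result has two limitations. Signals take finitely many values and have bounded likelihood ratios. This excludes conclusive news, and it means that the discretization differs from that of HKR, who sample a L\'evy process. Moreover, the construction needs cheap talk. The game without any communication, which H\"orner and Skrzypacz (2017) describe as largely unsolved, is not solved here.

The closest earlier work is Heidhues, Rady and Strack (2015), to whom the use of delayed communication to reward experimentation is due. Barnea, Schlisselberg and Mansour (2026) sustain cooperation in a multi-armed bandit by checking actions before rewards are shared, and I use the same order of events. In their model rewards are verifiable and players can hide their actions from a deviator, so neither of the two obstacles arises. Renault, Solan and Vieille (2025) bound the amount of experimentation by two players with conclusive news and no communication. Rosenberg, Solan and Vieille (2007) and Murto and V\"alim\"aki (2011) study private payoffs when exit is irreversible. Luo and Wolitzky (2026) prove folk theorems for social learning with many patient players, whereas the discount rate and the number of players are arbitrary here.

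Section \ref{sec:model} describes the bandit. Section \ref{sec:eff} presents the efficient benchmark and the difficulty with public payoffs. Section \ref{sec:game} defines the game, Section \ref{sec:result} states the theorem, and Section \ref{sec:construction} constructs the equilibrium. Section \ref{sec:conclusion} discusses extensions. Estimates are collected in Appendix \ref{app:aux} and the remaining proofs in Appendix \ref{app:proofs}.

\section{The Model}\label{sec:model}

Time is divided into periods $t=0,1,\ldots$ of length $\Delta>0$. Each of $N\ge2$ players discounts at rate $r>0$, and $\delta=e^{-r\Delta}$. In every period a player either plays the safe arm, whose payoff is normalized to zero, or \emph{pulls} the risky arm.

The state $\theta$ is the mean payoff of the risky arm per unit of time. It lies in a compact interval $\Theta$ and is drawn once from a common prior $p_0$. The prior is any probability measure on $\Theta$ that charges both positive and negative states.

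A pull yields a signal $y$ from a finite set $Y$, with probability $f_y(\theta)>0$. It pays $x(y)$, where $\sum_y f_y(\theta)x(y)=\theta\Delta$. Given $\theta$, signals are independent across pulls. Let $k_{i,t}$ be 1 if player $i$ pulls in period $t$ and 0 otherwise. His normalized expected payoff is
\[
\Ex\Big[\sum_{t\ge0}(1-\delta)\delta^t\,k_{i,t}\,\theta\Big].
\]

The assumptions involve a single constant $C\ge1$. We have $\Theta\subseteq[-C,C]$, and the following hold for all $\theta,\theta'\in\Theta$.
\begin{itemize}
\item[(A1)] $|x(y)|\le C$ for all $y$, and $\sum_y f_y(\theta)x(y)^2\le C\Delta$.
\item[(A2)] There are numbers $b(y)\in[0,C]$, independent of the state, such that
\[
|\ln f_y(\theta)-\ln f_y(\theta')|\le b(y)|\theta-\theta'|
\qquad\text{and}\qquad
\sum_y f_y(\theta)b(y)^2\le C\Delta .
\]
\item[(A3)] There is a signal $y_0$ such that either (a) $f_{y_0}\ge1-C\Delta$ on $\Theta$, or (b) $f_{y_0}$ is constant and at least $1/C$.
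\end{itemize}
By (A1), payoffs have bounded variance per unit of time. By (A2), information arrives at a bounded rate and no signal is conclusive. By (A3), a period can pass without news.

The following examples satisfy the assumptions for all small $\Delta$, with $C$ independent of $\Delta$. In the first two, $s$ is the safe flow payoff before normalization.

\emph{Poisson bandits.} A lump sum $h$ arrives with probability $\lambda\Delta$, where $\lambda\in[\lambda_0,\lambda_1]$ and $\lambda_0>0$. Thus $\theta=\lambda h-s$, $x(1)=h-s\Delta$ and $x(0)=-s\Delta$. A two-point prior gives the model of Keller and Rady (2010) in discrete time. Negative $h$ and $s$ give the inconclusive breakdowns of Keller and Rady (2015).

\emph{Brownian bandits.} Let $Y=\{-1,0,1\}$ and
\[
f_0=\tfrac12,\qquad f_{\pm1}=\tfrac14\pm\frac{\theta+s}{\sigma}\sqrt{\Delta/8},\qquad x(y)=\sigma\sqrt{2\Delta}\,y-s\Delta .
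\]
With a two-point prior, this is a random-walk version of Bolton and Harris (1999).

\emph{Finitely many states.} Take finitely many signal laws with fixed, distinct mean payoffs per unit of time. Suppose that they satisfy (A1) and (A3), and that their pairwise likelihood ratios are bounded and their $\chi^2$-divergences are $O(\Delta)$. Linear interpolation in $\theta$ then yields (A2). This covers random walks combined with jumps of several sizes, some of which are good news and some bad.

\section{Efficiency and Public Payoffs}\label{sec:eff}

For a belief $p$ on $\Theta$, let $M(p)=\int\theta\,dp$. For a function $G$ of beliefs, let $\E_kG(p)$ be the expectation of $G$ at the posterior after $k$ further signals. Then $\E_k\E_l=\E_{k+l}$ and $\E_kM=M$. If $G$ is convex, $\E_kG$ is nondecreasing in $k$.

Consider a planner who sees all signals and maximizes the average payoff. Let $U$ be his value. This is the first-best, and it bounds the average payoff of every strategy profile. Let $W$ be his value when he must assign the same arm to all players in each period. The function $W$ is convex and satisfies
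\begin{equation}\label{eq:bellman}
W=\max\{0,R\},\qquad R=(1-\delta)M+\delta\,\E_NW .
\end{equation}
The \emph{symmetric optimum} has everybody pull if $R(p)>0$ and play safe otherwise. Note that $M(p)\ge0$ implies $W(p)=R(p)$. The restriction to symmetric policies costs at most one period's payoff.

\begin{prop}\label{prop:firstbest}
$W\le U\le W+(1-\delta)C$.
\end{prop}

Suppose for a moment that signals are public, and let $W_1$ be the value of a player who experiments alone. A player can skip a round, observe the results, and then go on alone. The symmetric optimum is therefore an equilibrium outcome from a prior $p$ with $R(p)>0$ only if
\begin{equation}\label{eq:public}
W(p)\ge\delta\,\E_{N-1}W_1(p).
\end{equation}
In the two-state Poisson bandit, the left-hand side vanishes at the planner's cutoff. So \eqref{eq:public} fails just above that cutoff whenever a success takes the belief to where a lone player strictly prefers to experiment. HKR (Theorem 1(iii) and Proposition 3) show for their discretization that the resulting loss does not vanish with $\Delta$. This is the case, for instance, whenever $\lambda_0\le\lambda_1/N$.

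\section{The Game with Private Payoffs}\label{sec:game}

From now on, a player observes only his own signals and payoffs. His \emph{record} is the list of all the signals that he has received.

Each period has two stages. First, the players simultaneously send public messages. A message is any list of signals of the same length as the sender's record. Messages are free and cannot be verified. Second, the players simultaneously choose arms, and these choices are observed. A strategy maps the public history and the player's record into distributions over messages and arms. There are no transfers, no mediator and no public randomization.

Once $\theta$ is integrated out, there are finitely many histories of each length. The solution concept is sequential equilibrium (Kreps and Wilson, 1982), extended to the infinite horizon as in Fudenberg and Levine (1983). Strategies must be optimal at every information set. Strategies and beliefs must also be a pointwise limit of completely mixed strategies and the beliefs that these induce.

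\section{Main Result}\label{sec:result}

The \emph{pooled posterior} is the belief based on the true records of all players.

\begin{thm}\label{thm}
For every $r>0$ and $C\ge1$ there is $\bar\Delta>0$ with the following property. Let $\Delta<\bar\Delta$ and let {\rm(A1)--(A3)} hold. Then, for every $N\ge2$ and every prior $p_0$, there is a sequential equilibrium such that:
\begin{itemize}
\item[\rm(i)] On the path of play, the players report their records truthfully and follow the symmetric optimum. Each obtains $W(p_0)$, which is at least $U(p_0)-(1-\delta)C$.
\item[\rm(ii)] At every information set, on or off the path, the player's continuation payoff is at least $\Ex[U(p)]-3(1-\delta)C$. Here $p$ is the pooled posterior and the expectation is taken under the player's beliefs.
\end{itemize}
\end{thm}

Part (i) is exact at a positive period length, and it requires no counterpart of \eqref{eq:public}. Thus the same bandit can have an efficient equilibrium with private payoffs and none with public payoffs. The result holds for pessimistic priors too, including those at which no player would experiment alone. Since $\bar\Delta$ does not depend on $N$, free-riding does not return in large groups.

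Part (ii) shows that harsh punishments are unnecessary. In the equilibria of HKR, a deviation pushes payoffs down to nearly the single-agent value. Here, after any history, the players expect to be pooling their information again in the next period.

\section{Construction of the Equilibrium}\label{sec:construction}

We need a measure of optimism that applies to arbitrary priors. Let $p$ charge both positive and negative states, as all posteriors do. The map $\iota\mapsto\int\theta e^{-\iota\theta}\,dp$ decreases strictly and continuously from $+\infty$ to $-\infty$. Let $\iota(p)$ be its zero. This index has the same sign as $M(p)$, and with two states it is an affine function of the log odds.

By Lemma \ref{lem:index}, one signal moves $\iota$ by at most $C$. Replacing one signal by another therefore moves it by at most $2C$. Moreover, there is always a signal that does not raise it.

\subsection{Strategies and Beliefs}

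The public history determines, for each player $j$, a set $Z_j$ of records that the others consider possible. Player $j$ is \emph{regular} if his true record lies in $Z_j$. The arm choices below are prescribed to regular players. Those of irregular players are specified in Section \ref{sec:incentives}.

There are three kinds of periods, and period 0 is of the first kind.

\emph{Meeting.} Every player, regular or not, reports his true record. The set $Z_j$ becomes the singleton containing $j$'s report. Let $q$ be the posterior computed from the reports.
\begin{itemize}
\item If $R(q)\le0$, all are to play safe. The next period is a meeting, whatever happens.
\item If $R(q)>0$, all are to pull. Suppose that player $i$ plays safe instead. Let $q[z]$ be the posterior computed from the others' reports and a record $z$ for $i$. Let $A_i$ be the set of records $z$, of the same length as his report, with $\iota(q[z])\le2C$. If $A_i$ is nonempty, $Z_i$ becomes $\{z^*\}$, where $z^*\in A_i$ differs from his report in as few entries as possible.

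If $i$ is the only deviator and $A_i$ is nonempty, then $q$ is replaced by $q[z^*]$, and the next period is one of arrears with $i$ as the \emph{debtor}. In all other cases it is a meeting.
\end{itemize}

\emph{Arrears.} The debtor is to pull and the others are to play safe. If only the debtor deviates, the next period is again one of arrears. If the only deviator is another player, the next period is a pause. Otherwise it is a meeting.

\emph{Pause.} All are to play safe. If exactly one player deviates, the next period is again a pause. Otherwise it is a meeting.

Outside meetings, all players randomize uniformly over messages, and messages are ignored. Whenever $j$ pulls, the records in $Z_j$ are extended by all possible signals. Hence, outside meetings, every player other than a current debtor has $Z_j=\{zy:y\in Y\}$ for some $z$: only his last signal is unknown.

If such a player pulls out of turn, $Z_j$ is first reduced to $\{zy^*\}$ and then extended. Here $y^*$ minimizes the index of the posterior obtained from $q$ and one signal, and $q$ is replaced by that posterior. Ties are broken in a fixed order throughout, and no other move changes $Z_j$.

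Let $L_z(\theta)$ be the likelihood of the record $z$. Player $i$ with record $z_i$ has beliefs about the state and the other records that are proportional to
\begin{equation}\label{eq:beliefs}
p_0(d\theta)\,L_{z_i}(\theta)\prod_{j\ne i}L_{z_j}(\theta)\,\mathbf 1\{z_j\in Z_j\}.
\end{equation}

The construction has two invariants:
\begin{equation}\label{eq:invariants}
\iota(q)\le2C\ \text{ in arrears and pauses},\qquad R(q)\ge0\ \text{ in arrears}.
\end{equation}
The first holds when arrears begin, and the choice of $y^*$ preserves it. For the second, note that $q$ does not change during arrears. If $z^*$ is the debtor's report, then $R(q)>0$ by assumption. If not, moving one entry of $z^*$ toward the report gives a record outside $A_i$, whose index exceeds $2C$. Hence $\iota(q[z^*])>0$, so $M(q[z^*])>0$ and $R(q[z^*])>0$.

\subsection{Incentives}\label{sec:incentives}

Every player is certain that his opponents are regular. A regular player who follows the prescriptions remains regular, whatever the others do. A player's decision problem therefore does not depend on the arm choices of irregular opponents.

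The first step rules out every combination of lying and shirking.

\begin{prop}\label{prop:meeting}
Consider the start of a meeting, with any public history and any records, and let $p$ be the pooled posterior. If the others follow the prescriptions, no strategy gives player $i$ more than $W(p)$, even if he is told their records. Following the prescriptions gives him exactly $W(p)$.
\end{prop}

The reason is that he can obtain the results of a round in only two ways. Either he contributes to the round, or the truth is so favorable that contributing would have paid anyway.

The second step shows that moderately optimistic players are willing to wait.

\begin{prop}\label{prop:wait}
There is $\bar\Delta>0$, depending only on $r$ and $C$, such that the following holds for $\Delta<\bar\Delta$. Let $\iota(\pi_0)\le3C$, and let $\pi_t$ be the posterior obtained from $\pi_0$ after $t$ signals. Then, for every stopping time $\tau$ with values in $\{1,2,\ldots,\infty\}$,
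\begin{equation}\label{eq:wait}
\Ex\Big[\sum_{t<\tau}(1-\delta)\delta^tM(\pi_t)+\delta^{\tau+1}\E_{N-1}W(\pi_\tau)\Big]\le\delta\,\E_{N-1}W(\pi_0).
\end{equation}
\end{prop}

This is the main estimate. It cannot be checked one period at a time, because a player who keeps pulling may reach beliefs at which further postponement pays. It must also be uniform over beliefs. With a continuum of states, the posterior can concentrate near $\theta=0$, and the value of information then becomes arbitrarily small.

The last step justifies the beliefs.

\begin{prop}\label{prop:consistent}
Let irregular players choose arms according to any pure rule such that, at a meeting with $R(q)>0$, a player with record $z$ pulls whenever $M(q[z])\ge0$. Then the beliefs \eqref{eq:beliefs} are consistent with the strategies.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $\bar\Delta$ from Proposition \ref{prop:wait}. By Proposition \ref{prop:meeting}, truthful reports are optimal at meetings, and so are the arms prescribed to a player who has reported truthfully. Messages in other periods have no effect.

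At all remaining information sets, a player faces a discounted decision problem with two actions. It ends at the next meeting, where he receives $W$ of the pooled posterior. Such a problem has an optimal pure policy, and we assign one to irregular players. At a meeting with $R(q)>0$ and $M(q[z])\ge0$, pulling yields $R(q[z])=W(q[z])$. This is optimal by Proposition \ref{prop:meeting}, and we select it. Proposition \ref{prop:consistent} then gives consistency.

A regular debtor has belief $q$ and learns nothing until he pulls. Pulling after $k$ periods yields $\delta^kR(q)$, and never pulling yields zero. By \eqref{eq:invariants}, pulling at once is optimal.

Now take any other regular player in arrears or in a pause. His belief $\pi_0$ is $q$ updated by his last signal, so $\iota(\pi_0)\le3C$ by \eqref{eq:invariants}. At the next meeting he will learn $N-1$ signals that he does not yet know, one from each opponent. Playing safe therefore yields the right-hand side of \eqref{eq:wait}. If he pulls instead, the next meeting takes place only after the first period $\tau\ge1$ in which he plays safe. Until then he sees only his own signals. His payoff is the left-hand side of \eqref{eq:wait}, so the deviation is unprofitable.

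The assessment is thus a sequential equilibrium. On its path every period is a meeting, and part (i) follows from Proposition \ref{prop:firstbest}.

For part (ii), note that any player can bring about a meeting in the next period by choosing the arm that is expected of him. The pooled posterior is a martingale, $W$ is convex, and $W\le C$. So this yields at least
\[
-(1-\delta)C+\delta\,\Ex[W(p)]\ge\Ex[W(p)]-2(1-\delta)C .
\]
Proposition \ref{prop:firstbest} completes the proof.
\end{proof}

\section{Concluding Comments}\label{sec:conclusion}

HKR trace much of the inefficiency in bandit games to the Markov restriction. For inconclusive news, Theorem \ref{thm} traces the rest to the automatic disclosure of results. Efficiency is restored when contributions are visible and each player decides when to speak. No outside party is needed to hold or to verify the data.

Truthful reporting is only weakly optimal in the equilibrium. Off the path, a deviation never makes the public belief $q$ more optimistic. This is natural for a player who shirks. It is less so for one who pulls out of turn, and I do not claim that these beliefs survive forward-induction refinements.

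Three problems remain open. With conclusive good news, a player who knows that the arm is good will not wait, so the construction breaks down. With several risky arms, a debtor can pull the wrong one and privately learn something that makes him unwilling to repay. Finally, frequent actions make it cheap to encode messages in arm choices, as Renault, Solan and Vieille (2025) point out, but they do not make it free. A small cost can overturn weak incentives, so the theorem does not automatically extend to the game without communication.

\appendix
\section{Auxiliary Results}\label{app:aux}

Throughout, $\Delta\le1/(2C)$. The letters $c$ and $K$ denote positive constants that depend only on $r$ and $C$ and may change from line to line. ``For small $\Delta$'' refers to a bound that depends only on $r$ and $C$.

For a finite measure $\mu$ on $\Theta$, write $\mu\varphi$ for the measure with density $\varphi$ with respect to $\mu$. The definitions of $M$ and $\iota$ extend to finite measures. Put
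\[
S(\mu)=\int\theta^2\,d\mu,\qquad \|\mu\|=|M(\mu)|+S(\mu).
\]
The quantity $\|\mu\|$ is the scale against which all gains and losses are measured.

\subsection{Evolution of Beliefs}

\begin{lem}\label{lem:index}
Let $\mu$ charge both positive and negative states, and let $\ln\varphi$ be $\ell$-Lipschitz on $\Theta$.
\begin{itemize}
\item[\rm(i)] $|\iota(\mu\varphi)-\iota(\mu)|\le\ell$.
\item[\rm(ii)] If $\mu$ and $\mu\varphi$ are probability measures, each of $\|\mu\|$ and $\|\mu\varphi\|$ is at most $(1+\ell)e^{2\ell C}$ times the other.
\item[\rm(iii)] $\min_y\iota(\mu f_y)\le\iota(\mu)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\iota=\iota(\mu)$.

(i) The function $\varphi(\theta)e^{-\ell\theta}$ is nonincreasing, so $\theta\varphi(\theta)e^{-\ell\theta}\le\theta\varphi(0)$. Hence $\int\theta e^{-(\iota+\ell)\theta}\varphi\,d\mu\le0$, that is, $\iota(\mu\varphi)\le\iota+\ell$. The same argument with $1/\varphi$ gives the other inequality.

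(ii) The function $\varphi$ takes the value 1 somewhere on $\Theta$. So $\varphi\le e^{2\ell C}$ and $|\varphi(\theta)-\varphi(0)|\le\ell e^{2\ell C}|\theta|$. Therefore
\[
S(\mu\varphi)\le e^{2\ell C}S(\mu),\qquad |M(\mu\varphi)|\le e^{2\ell C}\big(|M(\mu)|+\ell S(\mu)\big).
\]
Add these inequalities, and use $1/\varphi$ for the reverse bound.

(iii) The numbers $\int\theta e^{-\iota\theta}f_y\,d\mu$ sum to zero over $y$, so one of them is nonpositive.
\end{proof}

Write $\Ex_\theta$ for the expectation in state $\theta$.

\begin{lem}\label{lem:hellinger}
For any function $\xi$ of $t$ signals,
\begin{equation}\label{eq:hell}
|\Ex_\theta\xi-\Ex_0\xi|\le|\theta|\sqrt{Ct\Delta\,(\Ex_\theta\xi^2+\Ex_0\xi^2)} .
\end{equation}
Moreover, if $\pi_t$ is the posterior obtained from any belief $\pi_0$ after $t$ signals, then
\begin{equation}\label{eq:growth}
\sum_{t\ge0}\delta^t\,\Ex\|\pi_t\|\le\frac K\Delta\,\|\pi_0\|.
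\end{equation}
\end{lem}

\begin{proof}
By (A2),
\[
\sum_y\Big(\sqrt{f_y(\theta)}-\sqrt{f_y(0)}\Big)^2\le\frac{\theta^2}4\sum_y\big(f_y(\theta)+f_y(0)\big)b(y)^2\le\frac{C\Delta\theta^2}2 .
\]
Squared Hellinger distance is subadditive over independent draws. The corresponding sum over records $z$ of length $t$ is therefore at most $Ct\Delta\theta^2/2$. Factor $L_z(\theta)-L_z(0)$ as a difference of squares and apply the Cauchy--Schwarz inequality to obtain \eqref{eq:hell}.

Now let $\xi$ be the sign of $M(\pi_t)$. Then
\[
\Ex|M(\pi_t)|=\int\theta\,\Ex_\theta\xi\,d\pi_0\le|M(\pi_0)|+\sqrt{2Ct\Delta}\,S(\pi_0).
\]
Also $\Ex S(\pi_t)=S(\pi_0)$. Hence $\Ex\|\pi_t\|\le(1+\sqrt{2Ct\Delta})\|\pi_0\|$, and summing over $t$ gives \eqref{eq:growth}.
\end{proof}

\subsection{Payoff Functions}

The next lemma bounds the value of information from below at all beliefs of bounded optimism.

\begin{lem}\label{lem:value}
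For each $\bar\iota\ge0$ there is $\kappa>0$, depending only on $r$, $C$ and $\bar\iota$, such that $W(p)-M(p)\ge\kappa\|p\|$ whenever $\iota(p)\le\bar\iota$.
\end{lem}

\begin{proof}
Let $a=\bar\iota+1$ and $n=\lceil2Ca/\Delta\rceil$, so that $n\Delta\le2Ca+1$. Using the first $n$ signals of player 1, define
\[
X=\prod_{t=1}^n\big(1-x(y_t)/C\big)\ge0,\qquad \zeta(\theta)=\Ex_\theta X=(1-\theta\Delta/C)^n .
\]
We have $\zeta(0)=1$ and $(\ln\zeta)'\le-2a/(1+\Delta)\le-a$. With $k=\max\{\iota(p),0\}\le a-1$, it follows that
\[
\theta\zeta(\theta)\le\theta e^{-a\theta}\le\theta e^{-k\theta}-e^{-aC}\theta^2 .
\]
Since $\int\theta e^{-k\theta}dp=\min\{M(p),0\}$, we obtain
\[
-\int\theta\zeta\,dp\ge\max\{-M(p),0\}+e^{-aC}S(p).
\]
If $M(p)>0$, then $M(p)=\int\theta(1-e^{-k\theta})\,dp\le ae^{aC}S(p)$. In either case, $-\int\theta\zeta\,dp\ge2\kappa'\|p\|$ for some $\kappa'>0$ that depends only on $a$ and $C$.

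Fix $B>0$ and consider the following symmetric policy. All pull for $n$ periods. They then stop forever with probability $\min\{X,B\}/B$, and otherwise pull forever. With $\xi=\max\{X-B,0\}$, this policy shows that
\[
W(p)-M(p)\ge\frac{\delta^n}B\Big(-\int\theta\zeta\,dp+\int\theta\,\Ex_\theta\xi\,dp\Big).
\]
For $|w|\le1$ we have $(1-w)^4\le1-4w+11w^2$. So (A1) gives $\Ex_\theta X^4\le(1+15\Delta)^n\le e^{15(2Ca+1)}$. Since $\xi^2\le X^4/B^2$, inequality \eqref{eq:hell} yields
\[
\Big|\int\theta\,\Ex_\theta\xi\,dp\Big|\le\frac{K'}B\,\|p\|,
\]
where $K'$ depends only on $a$ and $C$. Take $B=K'/\kappa'$ and $\kappa=\kappa'e^{-r(2Ca+1)}/B$.
\end{proof}

The last lemma measures what a player loses by delaying the exchange of information while he learns alone.

\begin{lem}\label{lem:delay}
Let $F=\E_{N-1}W-M$. For small $\Delta$,
\[
F-\delta\,\E_1F\ge c\Delta\,(W-M)-K\Delta^2S .
\]
\end{lem}

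\begin{proof}
Consider the symmetric policies that may use $N-1$ free signals at the outset. For such a policy, let $\rho(\theta)\in[0,1]$ be the expected discounted share of time spent on the safe arm in state $\theta$. Then
\[
F(\mu)=\sup_\rho\int(-\theta)\rho(\theta)\,d\mu ,
\]
and this formula extends $F$ to finite measures. The extension is positively homogeneous and subadditive, and it is nonnegative because $\rho=0$ is feasible. It satisfies $\E_1F(\mu)=\sum_yF(\mu f_y)\ge F(\mu)$. For $\varphi,\varphi'\ge0$, it also satisfies
\begin{equation}\label{eq:lip}
|F(\mu\varphi)-F(\mu\varphi')|\le\int|\theta|\,|\varphi-\varphi'|\,d\mu .
\end{equation}

We first show that
\begin{equation}\label{eq:two}
\E_2F-\E_1F\ge\frac1C\,(\E_1F-F)-K\Delta^2(F+S).
\end{equation}
The left-hand side equals $\sum_y(\E_1F-F)(\mu f_y)$, a sum of nonnegative terms. Under (A3b), the term for $y_0$ alone gives \eqref{eq:two}.

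Under (A3a), write $v=f_{y_0}$ and $u=1-v\le C\Delta$, and let $\sum'$ run over $y\ne y_0$. By (A2),
\[
{\sum}'\,|f_y(\theta)-f_y(0)|\le C|\theta|\big(u(\theta)+u(0)\big)\le2C^2\Delta|\theta| .
\]
Put $\varepsilon=u(0)^2/v(0)$ and $\psi=u^2-\varepsilon v$. Then $\psi(0)=0$, and
\[
|\psi(\theta)|\le K\Delta^2|\theta|,\qquad {\sum}'\,|u(\theta)f_y(\theta)-u(0)f_y(0)|\le K\Delta^2|\theta| .
\]
We have $1+v^2=(2+\varepsilon)v+\psi$ and $f_y=vf_y+uf_y$. Subadditivity and \eqref{eq:lip} therefore give
\begin{align*}
F(\mu v^2)+F(\mu)&\ge2F(\mu v)-K\Delta^2S(\mu),\\
{\sum}'F(\mu vf_y)&\ge{\sum}'F(\mu f_y)-u(0)^2F(\mu)-K\Delta^2S(\mu).
\end{align*}
Because $F\ge0$, we also have $\E_2F(\mu)\ge F(\mu v^2)+2\sum'F(\mu vf_y)$. Hence $\E_2F+F\ge2\E_1F-K\Delta^2(F+S)$, which implies \eqref{eq:two}.

Next, \eqref{eq:bellman} gives $W-M\ge\delta\E_N(W-M)$. Applying $\E_{N-1}$ yields $F\ge\delta\E_NF\ge\delta\E_2F$, so $\delta(\E_2F-F)\le(1-\delta)F$. Together with \eqref{eq:two}, this gives
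\[
\delta(\E_1F-F)\le\frac C{C+1}(1-\delta)F+K\Delta^2(F+S).
\]
Consequently,
\[
F-\delta\E_1F=(1-\delta)F-\delta(\E_1F-F)\ge\frac{1-\delta}{C+1}F-K\Delta^2(F+S).
\]
Since $1-\delta\ge re^{-r}\Delta$, the right-hand side is at least $c\Delta F-K\Delta^2S$ for small $\Delta$. Finally, $F\ge W-M$ by convexity of $W$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Efficiency and Meetings (Propositions \ref{prop:firstbest}--\ref{prop:meeting})}

\begin{proof}[Proof of Proposition \ref{prop:firstbest}]
Clearly $W\le U$. Draw all signals in advance as one sequence, to be revealed in order. Fix a pure policy of the unconstrained planner, and let $n_t$ be the number of pulls that it makes before period $t$. Then $n_{t+1}$ is determined by the first $n_t$ signals, and $0\le n_{t+1}-n_t\le N$.

Let $\tilde n_t=N\lceil n_t/N\rceil$. Its increments lie in $\{0,N\}$, and $\tilde n_t\ge n_t$. So a symmetric policy can make exactly $\tilde n_t$ pulls before each period $t$. With $e_t=\tilde n_t-n_t\in[0,N)$ and $e_0=0$,
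\[
\sum_{t\ge0}\delta^t(e_{t+1}-e_t)=(1-\delta)\sum_{t\ge0}\delta^te_{t+1}\in[0,N).
\]
The average payoffs of the two policies therefore differ by at most $(1-\delta)|\theta|\le(1-\delta)C$ along every path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meeting}]
Following the prescriptions implements the symmetric optimum and yields $W(p)$.

For the upper bound, let player $i$ be told the others' records at the start of every meeting. Let $\gamma\ge0$ be the supremum, over all meetings, records and strategies, of the excess of his continuation payoff over $W$ of the pooled posterior. It is finite because payoffs are bounded.

Fix a meeting with pooled posterior $p$, and any report by $i$. The others report truthfully, so $p=q[z_i]$ for his true record $z_i$. There are five cases.
\begin{enumerate}
\item $R(q)\le0$ and he plays safe. He gets at most $\delta W(p)+\delta\gamma$.
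\item $R(q)\le0$ and he pulls. He gets at most $(1-\delta)M(p)+\delta\E_1W(p)+\delta\gamma\le R(p)+\delta\gamma$.
\item $R(q)>0$ and he pulls. He gets at most $R(p)+\delta\gamma$.
\item $R(q)>0$, he plays safe, and $A_i$ is empty. Then $\iota(p)>2C$, so $M(p)>0$. He gets at most $\delta\E_{N-1}W(p)+\delta\gamma\le R(p)+\delta\gamma$.
\item $R(q)>0$, he plays safe, and $A_i$ is nonempty. He becomes the debtor and learns nothing until he pulls. If he never pulls, he gets zero. If he first pulls $k\ge1$ periods later, a meeting follows with $N$ new signals in total. He gets at most $\delta^k(R(p)+\delta\gamma)$.
\end{enumerate}
By \eqref{eq:bellman}, each of these bounds is at most $W(p)+\delta\gamma$. Hence $\gamma\le\delta\gamma$, and so $\gamma=0$.
\end{proof}

\subsection{Waiting (Proposition \ref{prop:wait})}

\begin{proof}[Proof of Proposition \ref{prop:wait}]
Let $P=\delta\E_{N-1}W=\delta(F+M)$, and define
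\[
\Gamma=P-(1-\delta)M-\delta\E_1P=\delta(F-\delta\E_1F)-(1-\delta)^2M .
\]
By telescoping, the left-hand side of \eqref{eq:wait} equals $P(\pi_0)-\Ex\sum_{t<\tau}\delta^t\Gamma(\pi_t)$. This includes the case $\tau=\infty$, since $P$ is bounded. We must show that the expected sum is nonnegative.

By Lemma \ref{lem:delay}, for small $\Delta$ and all beliefs $p$,
\begin{equation}\label{eq:Gamma}
\Gamma(p)\ge c\Delta\big(W(p)-M(p)\big)-K\Delta^2\|p\|\ge-K\Delta^2\|p\| .
\end{equation}

Fix an integer $J\ge2$, to be chosen below. Let $\sigma\ge1$ be the first $t$ such that $b(y_1)+\cdots+b(y_t)>1$, or $J$ if that comes earlier. For $t\le\sigma$, the logarithm of the density of $\pi_t$ with respect to $\pi_0$ is $(1+C)$-Lipschitz. By Lemma \ref{lem:index},
\[
\iota(\pi_t)\le4C+1,\qquad \|\pi_0\|/K\le\|\pi_t\|\le K\|\pi_0\|\qquad(t\le\sigma).
\]
Lemma \ref{lem:value} and \eqref{eq:Gamma} then give a constant $c_1>0$ such that, for small $\Delta$,
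\begin{equation}\label{eq:early}
\Gamma(\pi_t)\ge c_1\Delta\|\pi_0\|\qquad(t\le\sigma).
\end{equation}
For the later periods, apply \eqref{eq:Gamma} and \eqref{eq:growth}, starting from $\pi_\sigma$. This gives a constant $K_1$ such that
\begin{equation}\label{eq:late}
\Ex\Big[\sum_{\sigma\le t<\tau}\delta^t\Gamma(\pi_t)\ \Big|\ y_1,\ldots,y_\sigma\Big]\ge-\mathbf 1\{\tau>\sigma\}\,\delta^\sigma K_1\Delta\|\pi_0\| .
\end{equation}

The constants $c_1$ and $K_1$ depend only on $r$ and $C$, and not on $J$. Choose $J$ so that $(J-1)c_1\ge K_1$. On the event $\{\tau>\sigma=J\}$, the periods $1,\ldots,J-1$ then contribute enough, by \eqref{eq:early}, to offset \eqref{eq:late}. Period 0 always contributes, because $\tau\ge1$. Therefore
\[
\Ex\sum_{t<\tau}\delta^t\Gamma(\pi_t)\ge\Delta\|\pi_0\|\,\big(c_1-K_1\Pr[\sigma<J]\big).
\]
By (A2), $\Ex_\theta b(y)\le\sqrt{C\Delta}$ in every state. Markov's inequality gives $\Pr[\sigma<J]\le J\sqrt{C\Delta}$. So the right-hand side is nonnegative for small $\Delta$.
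\end{proof}

\subsection{Consistency (Proposition \ref{prop:consistent})}

\begin{proof}[Proof of Proposition \ref{prop:consistent}]
We construct completely mixed strategies indexed by $n\ge2$, by induction on the public history.

Fix a player $j$. For each record $z$ of the current length, let $w_n(z)\in(0,1]$ be the product of the probabilities that his $n$th strategy assigns to his own past messages and arms when his signals are $z$. Let $\underline w_n=\min_zw_n(z)$. Bayes' rule gives the formula \eqref{eq:beliefs} with $w_n(z_j)$ in place of $\mathbf 1\{z_j\in Z_j\}$. It therefore suffices to maintain the property
\begin{equation}\label{eq:weights}
\frac{w_n(z)}{w_n(z')}\ \to\ \mathbf 1\{z\in Z_j\}\qquad\text{for all $z$ and all $z'\in Z_j$}.
\end{equation}
It holds initially. It is preserved by the uniformly random messages outside meetings, and by the arrival of a new signal.

\emph{Messages at a meeting.} Let $Q$ be the number of records of the current length, and let $\epsilon_n=\underline w_n/(nQ)$. Let $d(z,\hat z)$ be the number of entries in which $z$ and $\hat z$ differ. With record $z$, the player sends each message $\hat z\ne z$ with probability $\epsilon_n^{d(z,\hat z)}$. He tells the truth with the remaining probability, which is at least $1-1/n$. After the report $\hat z$, the updated weights satisfy
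\begin{equation}\label{eq:hamming}
\frac{w_n(z)}{w_n(z')}\le\frac2n\qquad\text{whenever }d(z,\hat z)>d(z',\hat z).
\end{equation}
In particular, \eqref{eq:weights} holds with $Z_j=\{\hat z\}$.

\emph{Arms.} Call the arm that is not prescribed to a regular player $j$ \emph{unexpected}. By construction, the unexpected arm is attributed to a single record $z^\circ$, which is then extended if that arm is risky. Let $D$ be the set of records at which the limit strategy chooses the unexpected arm. Then $D$ is disjoint from $Z_j$. We claim that $z^\circ\notin D$ and that
\[
\rho_n=\max_{z\in D}\frac{w_n(z)}{w_n(z^\circ)}\to0,
\]
where $\rho_n=0$ if $D$ is empty.

If $z^\circ\in Z_j$, the claim follows from \eqref{eq:weights}. Otherwise the period is a meeting with $R(q)>0$, and $z^\circ$ is the record $z^*\in A_j$, which differs from the report $\hat z$. As shown after \eqref{eq:invariants}, $M(q[z^*])>0$, so $z^*\notin D$. Every $z\in D$ differs from $\hat z$ and has $\iota(q[z])<0$. Moving one entry of $z$ toward $\hat z$ gives a record in $A_j$. Hence $d(z,\hat z)>d(z^*,\hat z)$, and the claim follows from \eqref{eq:hamming}.

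Let $\eta_n=\min\{1/2,\ 1/n+\sqrt{\rho_n}\}$. The player departs from the arm chosen by his limit strategy with probability $\eta_n$ at the record $z^\circ$, and with probability $\eta_n\underline w_n/n$ at every other record. Both probabilities tend to zero.

After the expected arm, the weights on $Z_j$ are multiplied by factors that tend to 1, and no weight increases. So \eqref{eq:weights} is preserved.

After the unexpected arm, the weight of $z^\circ$ is $\eta_nw_n(z^\circ)$. Relative to it, a record in $D$ has weight at most $\rho_n/\eta_n$, and any other record has weight at most $1/n$. Both bounds tend to zero, so \eqref{eq:weights} holds with $Z_j=\{z^\circ\}$.

The strategies so constructed are completely mixed and converge pointwise to the given ones. This completes the proof.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.6ex}

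{\sc Barnea, I., O.\ Schlisselberg and Y.\ Mansour} (2026): ``Collaborating in Multi-Armed Bandits with Strategic Agents,'' arXiv:2605.13145.

{\sc Bolton, P.\ and C.\ Harris} (1999): ``Strategic Experimentation,'' {\it Econometrica}, {\bf 67}, 349--374.

{\sc Fudenberg, D.\ and D.K.\ Levine} (1983): ``Subgame-Perfect Equilibria of Finite- and Infinite-Horizon Games,'' {\it Journal of Economic Theory}, {\bf 31}, 251--268.

{\sc Heidhues, P., S.\ Rady and P.\ Strack} (2015): ``Strategic Experimentation with Private Payoffs,'' {\it Journal of Economic Theory}, {\bf 159}, 531--551.

{\sc H\"orner, J., N.\ Klein and S.\ Rady} (2022): ``Overcoming Free-Riding in Bandit Games,'' {\it Review of Economic Studies}, {\bf 89}, 1948--1992; arXiv:1910.08953.

{\sc H\"orner, J.\ and A.\ Skrzypacz} (2017): ``Learning, Experimentation and Information Design,'' in {\it Advances in Economics and Econometrics: Eleventh World Congress}. Cambridge: Cambridge University Press.

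{\sc Keller, G.\ and S.\ Rady} (2010): ``Strategic Experimentation with Poisson Bandits,'' {\it Theoretical Economics}, {\bf 5}, 275--311.

{\sc Keller, G.\ and S.\ Rady} (2015): ``Breakdowns,'' {\it Theoretical Economics}, {\bf 10}, 175--202.

{\sc Keller, G., S.\ Rady and M.\ Cripps} (2005): ``Strategic Experimentation with Exponential Bandits,'' {\it Econometrica}, {\bf 73}, 39--68.

{\sc Kreps, D.M.\ and R.\ Wilson} (1982): ``Sequential Equilibria,'' {\it Econometrica}, {\bf 50}, 863--894.

{\sc Luo, D.\ and A.\ Wolitzky} (2026): ``Folk Theorems for Social Learning,'' arXiv:2611.25280.

{\sc Murto, P.\ and J.\ V\"alim\"aki} (2011): ``Learning and Information Aggregation in an Exit Game,'' {\it Review of Economic Studies}, {\bf 78}, 1426--1461.

{\sc Renault, J., E.\ Solan and N.\ Vieille} (2025): ``Strategic Experimentation with Private Payoffs,'' arXiv:2512.06180.

{\sc Rosenberg, D., E.\ Solan and N.\ Vieille} (2007): ``Social Learning in One-Arm Bandit Problems,'' {\it Econometrica}, {\bf 75}, 1591--1611.

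\endgroup
\end{document}
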